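\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\aft}{aft}
\DeclareMathOperator{\SYT}{SYT}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cIH}{\mathcal{IH}}
\newcommand{\ula}{\underline{\lambda}}

\title[Limit laws for the major index: a short proof]{A short proof of the limit laws for the\\ major index on standard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
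  Billey, Konvalinka, and Swanson determined every limit law of the major
  index on standard tableaux of straight or block diagonal shape, in terms of
  a statistic called $\aft$. We give a short proof of their full
  classification. Cancelling the longest row or column from the $q$-hook
  length formula leaves $\aft$ many quotients of $q$-integers. Two counts and
  the Cauchy--Schwarz inequality then bound the variance for all shapes at
  once, and the normal and Irwin--Hall limits can both be read off from the
  characteristic function.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The major index of a permutation, the sum of its descent positions, goes back
to MacMahon \cite{Mac13}. On the symmetric group it is distributed as a sum of
independent uniform random variables, and it satisfies a classical central
limit theorem \cite{Fel45}. Central limit theorems are also known for words
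\cite{Dia88,CJZ11} and for the coefficients of the $q$-Catalan numbers
\cite{CWW08}. Billey--Konvalinka--Swanson \cite{BKS20} brought these results
together in a theorem on standard Young tableaux. The purpose of this paper is
to give a simpler proof of that theorem.

For a standard tableau $T$, let $\maj(T)$ be the sum of the entries $j$ for
which $j+1$ lies in a lower row than $j$. Write $\cX_\lambda$ for the major
index of a uniformly random element of $\SYT(\lambda)$, the set of standard
tableaux of shape $\lambda$. If a random variable $\cX$ has mean $\mu$ and
variance $\sigma^2$, put $\cX^*=(\cX-\mu)/\sigma$, with the convention that
$\cX^*=0$ when $\sigma=0$. A sequence $\cX_1,\cX_2,\ldots$ is
\emph{asymptotically normal} if $\cX_N^*$ converges in distribution to a
standard normal variable $\cN$.

\begin{Definition}[{\cite{BKS20}}]
  The \emph{aft} of a shape $\lambda$ with $n$ cells is $\aft(\lambda)=n-L$,
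  where $L$ is the largest number of cells in any one row or column.
\end{Definition}

\begin{Theorem}[{\cite[Thm.~1.3]{BKS20}}]\label{thm:an}
  For partitions $\lambda^{(1)},\lambda^{(2)},\ldots$, the sequence
  $(\cX_{\lambda^{(N)}})$ is asymptotically normal if and only if
  $\aft(\lambda^{(N)})\to\infty$.
\end{Theorem}

This is one case of a complete list of limit laws. Let $\cIH_M$ be the
\emph{Irwin--Hall} variable, a sum of $M$ independent variables uniform on
$[0,1]$.

\begin{Theorem}[{\cite[Thm.~1.7]{BKS20}}]\label{thm:all}
  For partitions $\lambda^{(1)},\lambda^{(2)},\ldots$, the sequence
  $(\cX_{\lambda^{(N)}}^*)$ has a limit in distribution exactly in the
  following cases:
  \begin{enumerate}[(i)]
    \item $\aft(\lambda^{(N)})\to\infty$, where the limit is $\cN$;
    \item $|\lambda^{(N)}|\to\infty$ and $\aft(\lambda^{(N)})\to M<\infty$,
      where the limit is $\cIH_M^*$;
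    \item the law of $\cX_{\lambda^{(N)}}^*$ is the same for all large $N$,
      where the limit is discrete.
  \end{enumerate}
\end{Theorem}

\begin{Remark}
  Both theorems extend to block diagonal skew shapes
  \cite[Thms.~5.8 and~6.3]{BKS20}, which include permutations and words as
  special cases. We work in that generality throughout; see
  Theorem~\ref{thm:all_diag}.
\end{Remark}

The proof in \cite{BKS20} uses the method of moments. By Stanley's $q$-hook
length formula, the $d$th cumulant of $\cX_\lambda$ for $d\ge2$ is a constant
multiple of $\sum_{j\le n}j^d-\sum_{c\in\lambda}h_c^d$, where the $h_c$ are
the hook lengths. The difficulty is that the two sums can nearly cancel. Their
difference is estimated there in three regimes: largest hook below $0.8n$,
largest hook at least $0.8n$, and bounded aft
\cite[Lemmas~5.3, 5.5, and~6.1]{BKS20}. The last two regimes use three
specially constructed reverse standard tableaux.

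We remove the cancellation before estimating anything. The hook lengths along
a longest row or column are distinct, so they cancel exactly against factors
of $[n]_q!$. With $M=\aft(\lambda)$, what is left is
$\prod_{k=1}^M[a_k]_q/[b_k]_q$, where
\begin{itemize}
  \item the $a_k$ are at most $n$ and have average at least $L+(M-1)/2$;
  \item the $b_k$ are at most $M$ and have average at most $L$.
\end{itemize}
These facts, proved in Lemma~\ref{lem:cancel}, are all we need to know about
the shape. They show at once that the variance has order $Mn^2$. No higher
moment needs a separate analysis, because the product has only $M$ factors
and the trivial bound on each one is enough. The only substantial results we
quote are Stanley's formula and L\'evy's continuity theorem.

\begin{Remark}
  Several ingredients are old. The variance formula is due to Adin--Roichman
  \cite{AR01}. Taking the complement of the hook lengths of a row is a
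  standard step in proving the hook length formula \cite{FRT54},
  \cite[Lemma~7.21.1]{Sta99}. For words it amounts to cancelling the largest
  factorial in a $q$-multinomial coefficient. Deletion of the first row also
  appears in H\"ast\"o's estimates for descent statistics \cite{Has00}. Our
  analytic step is the usual proof of the central limit theorem, applied to a
  known product of sines \cite[\S2.3]{BS23}. What is added here is the
  observation that the four bounds above replace all the hook length
  estimates in the proof of the classification.
\end{Remark}

\begin{Remark}
  There are general normality criteria for generating functions with roots on
  the unit circle, such as the fourth moment theorem of Hwang--Zacharovas
  \cite{HZ15}. The closest to our argument is a criterion of Billey--Swanson
  \cite[\S1]{BS23} extending work of Diaconis \cite{Dia88}; see
  Remark~\ref{rem:BS}. Applying either one to tableaux still requires an
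  estimate on hook lengths. M\'eliot--Nikeghbali \cite{MN22} expand the
  cumulants of $\cX_\lambda$ in Frobenius coordinates using the
  Kerov--Olshanski algebra. They obtain sharp large deviations when $L/n$
  stays away from $1$, and a Berry--Esseen bound when $L\le n/2$. Those
  results are finer than Theorem~\ref{thm:an} where they apply, but they do
  not cover shapes with $\aft(\lambda)=o(n)$.
\end{Remark}

Sections~\ref{sec:cf} and~\ref{sec:comb} recall the probabilistic and
combinatorial background. Section~\ref{sec:normal} contains the cancellation
lemma and the normal limit. Section~\ref{sec:IH} gives the Irwin--Hall limit
and completes the classification. Section~\ref{sec:future} indicates where the
method stops.

\section{Background on characteristic functions}\label{sec:cf}

We write $\phi_\cX(t)=\bE[e^{it\cX}]$ for the characteristic function of
$\cX$, and $\Rightarrow$ for convergence in distribution.

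\begin{Theorem}[L\'evy; see {\cite[Thm.~26.3]{Bil95}}]\label{thm:levy}
  Real random variables satisfy $\cX_N\Rightarrow\cX$ if and only if
  $\phi_{\cX_N}(t)\to\phi_\cX(t)$ for every $t\in\bR$.
\end{Theorem}

\begin{Example}\label{ex:cf}
  We have $\phi_\cN(t)=e^{-t^2/2}$. The uniform law on $[-\frac12,\frac12]$
  has variance $\frac1{12}$ and characteristic function
  \[ S(x):=\frac{\sin(x/2)}{x/2},\qquad S(0):=1. \]
  So for $M\ge1$, the variable $\cIH_M^*$ has characteristic function
  $S(t\sqrt{12/M})^M$ and support $[-\sqrt{3M},\sqrt{3M}]$. The function $S$
  is even, smooth, and positive on $[-1,1]$, and Taylor's theorem gives
  \begin{equation}\label{eq:taylor}
    \log S(x)=-\frac{x^2}{24}+O(x^4)\qquad(|x|\le1)
  \end{equation}
  with an absolute implied constant.
\end{Example}

Let $[a]_q=(1-q^a)/(1-q)$ and $[n]_q!=[1]_q[2]_q\cdots[n]_q$. The next lemma
is well known; see \cite[\S4.1]{HZ15} and \cite[\S2.3]{BS23}.

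\begin{Lemma}\label{lem:cf}
  Let $\cX$ take finitely many integer values. Suppose $\bE[q^\cX]$ is a
  constant multiple of $q^\beta\prod_{k=1}^M[a_k]_q/[b_k]_q$, where $\beta$ is
  an integer and the $a_k,b_k$ are positive integers. Then $\cX$ has variance
  \begin{equation}\label{eq:var}
    \sigma^2=\frac1{12}\sum_{k=1}^M(a_k^2-b_k^2).
  \end{equation}
  If $\sigma>0$ and $b_k|t|<2\pi\sigma$ for all $k$, then
  \begin{equation}\label{eq:cf}
    \phi_{\cX^*}(t)=\prod_{k=1}^M\frac{S(a_kt/\sigma)}{S(b_kt/\sigma)}.
  \end{equation}
\end{Lemma}

\begin{proof}
  At $q=e^{ix}$ with $|x|<2\pi$ we have $[a]_q/a=e^{i(a-1)x/2}S(ax)/S(x)$. Put
  $\mu=\beta+\frac12\sum_k(a_k-b_k)$. If $b_k|x|<2\pi$ for all $k$, it follows
  that
  \[ \bE[e^{ix(\cX-\mu)}]=\prod_{k=1}^M\frac{S(a_kx)}{S(b_kx)}. \]
  As $x\to0$, the right side is $1-\frac{x^2}{24}\sum_k(a_k^2-b_k^2)+O(x^4)$.
  Comparing coefficients of $x$ and $x^2$ shows that $\mu$ is the mean and
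  proves \eqref{eq:var}. Taking $x=t/\sigma$ gives \eqref{eq:cf}.
\end{proof}

\section{Combinatorial background}\label{sec:comb}

Young diagrams are drawn in English notation, with the longest row on top.

\begin{Definition}
  A \emph{block diagonal shape} $\ula=(\lambda^1,\ldots,\lambda^m)$ is the
  skew shape formed by placing the diagrams of nonempty partitions
  $\lambda^1,\ldots,\lambda^m$ corner to corner from northeast to southwest,
  so that no two of these \emph{blocks} share a row or a column. Partitions
  are the case $m=1$. The \emph{hook} of a cell $c$ consists of $c$, the cells
  to its right in its row, and the cells below it in its column. Its size is
  the \emph{hook length} $h_c$.
\end{Definition}

If $\ula$ has $n=|\ula|$ cells, a \emph{standard tableau} of shape $\ula$
numbers the cells $1,\ldots,n$ so that rows increase rightward and columns
increase downward. We define $\maj$, $\cX_{\ula}$, and $\aft(\ula)$ as in the
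introduction, and set
$\SYT(\ula)^{\maj}(q)=\sum_{T\in\SYT(\ula)}q^{\maj(T)}$.

\begin{Theorem}[Stanley]\label{thm:hook}
  If $\ula$ is a block diagonal shape with $n$ cells, then for some integer
  $\beta\ge0$,
  \begin{equation}\label{eq:hook}
    \SYT(\ula)^{\maj}(q)=q^\beta\,\frac{[n]_q!}{\prod_{c\in\ula}[h_c]_q}.
  \end{equation}
\end{Theorem}

For one block this is \cite[Cor.~7.21.5]{Sta99}, and the derivation for
several blocks is the same. By \cite[Prop.~7.19.11]{Sta99}, the left side is
$s_{\ula}(1,q,q^2,\ldots)\prod_{j=1}^n(1-q^j)$. The skew Schur function
$s_{\ula}$ is the product of the Schur functions of the blocks. For each block
$\lambda$, the specialization $s_\lambda(1,q,q^2,\ldots)$ is a power of $q$
divided by $\prod_{c\in\lambda}(1-q^{h_c})$ \cite[Cor.~7.21.3]{Sta99}.

\section{Normal limits for $\maj$ on $\SYT(\protect\underline{\lambda})$}\label{sec:normal}

In this section and the next, $\ula$ is a block diagonal shape with $n$ cells,
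$L$ is its largest row or column length, $M=n-L$ is its aft, and $\sigma^2$ is
the variance of $\cX_{\ula}$. We start with the cancellation lemma.

\begin{Lemma}\label{lem:cancel}
  There are positive integers $a_1,\ldots,a_M\le n$ and $b_1,\ldots,b_M\le M$
  such that
  \[ \SYT(\ula)^{\maj}(q)=q^\beta\prod_{k=1}^M\frac{[a_k]_q}{[b_k]_q} \]
  and
  \begin{equation}\label{eq:sums}
    \sum_{k=1}^Ma_k\ge M\Bigl(L+\frac{M-1}{2}\Bigr),\qquad
    \sum_{k=1}^Mb_k\le ML.
  \end{equation}
\end{Lemma}

\begin{proof}
  Transposing every block preserves $n$, $L$, and the multiset of hook
  lengths, so it affects only the power of $q$ in \eqref{eq:hook}. We may
  therefore assume that the top row $R$ of some block has $L$ cells.

  The $j$th cell of $R$ from the right has hook length $j+\ell_j$, where
  $\ell_j$ is the number of cells below it. Since $\ell_1\le\cdots\le\ell_L$
  and $\sum_j\ell_j\le M$, these hook lengths are $L$ distinct elements of
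  $\{1,\ldots,n\}$. Let $a_1,\ldots,a_M$ be the other elements of
  $\{1,\ldots,n\}$, and let $b_1,\ldots,b_M$ be the hook lengths of the cells
  outside $R$. Then \eqref{eq:hook} gives the product formula, and
  \[ \sum_{k=1}^Ma_k=\sum_{j=L+1}^{L+M}j-\sum_{j=1}^L\ell_j
     \ge ML+\frac{M(M+1)}2-M=M\Bigl(L+\frac{M-1}2\Bigr). \]

  No cell lies directly above $R$, so the hook of a cell outside $R$ avoids
  $R$. Hence $b_k\le M$, and $\sum_k(b_k-1)$ counts the unordered pairs of
  distinct cells outside $R$ that share a row or a column. Each of these $M$
  cells is in at most $2(L-1)$ such pairs, so $\sum_k(b_k-1)\le M(L-1)$.
\end{proof}

\begin{Example}
  For $\lambda=(5,3,1)$ we have $L=5$ and $M=4$. The hook lengths and the
  resulting product are
  \[
    \begin{matrix}
      \mathbf7&\mathbf5&\mathbf4&\mathbf2&\mathbf1\\ 4&2&1\\ 1
    \end{matrix}
    \qquad\qquad
    \SYT(\lambda)^{\maj}(q)
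      =q^5\,\frac{[3]_q[6]_q[8]_q[9]_q}{[4]_q[2]_q[1]_q[1]_q}.
  \]
  The inequalities \eqref{eq:sums} read $26\ge26$ and $8\le20$.
\end{Example}

\begin{Corollary}\label{cor:var}
  Every block diagonal shape satisfies
  \[ \frac{M(n-2)^2}{60}\le\sigma^2\le\frac{Mn^2}{12}. \]
\end{Corollary}

\begin{proof}
  The upper bound follows from \eqref{eq:var} and $a_k\le n$. For the lower
  bound, assume $M\ge1$. We have $\sum a_k^2\ge(\sum a_k)^2/M$ by
  Cauchy--Schwarz, and $\sum b_k^2\le M\sum b_k$ since $b_k\le M$. Thus
  \eqref{eq:var} and \eqref{eq:sums} give
  \[ \frac{12\sigma^2}{M}\ge\Bigl(L+\frac{M-1}2\Bigr)^2-ML
     =L(L-1)+\frac{(M-1)^2}4\ge\frac{(n-2)^2}5. \]
  The last step uses $x^2+y^2/4\ge(x+y)^2/5$ with $x=L-1$ and $y=M-1$.
\end{proof}

\begin{Theorem}\label{thm:normal}
  Along any sequence of block diagonal shapes with $M\to\infty$, we have
  $\cX_{\ula}^*\Rightarrow\cN$.
\end{Theorem}

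\begin{proof}
  Fix $t\in\bR$. Since $n>M\to\infty$, Corollary~\ref{cor:var} gives
  $n/\sigma=O(M^{-1/2})$. The integers in Lemma~\ref{lem:cancel} are at most
  $n$, so the $2M$ numbers $a_kt/\sigma$ and $b_kt/\sigma$ are uniformly
  $O(M^{-1/2})$. For large $M$, equations \eqref{eq:cf}, \eqref{eq:taylor},
  and \eqref{eq:var} therefore give
  \[ \log\phi_{\cX_{\ula}^*}(t)
     =-\frac{t^2}{24\sigma^2}\sum_{k=1}^M(a_k^2-b_k^2)+2M\cdot O(M^{-2})
     =-\frac{t^2}2+O(M^{-1}). \]
  Now apply Theorem~\ref{thm:levy}.
\end{proof}

\begin{Remark}\label{rem:BS}
  The criterion of Billey--Swanson \cite[\S1]{BS23} requires, among other
  things, that the variance contributed by the denominator be at most a fixed
  fraction, less than $1$, of that contributed by the numerator. This fails
  for the presentation \eqref{eq:hook} when $M=o(n)$, since then
  $\sum_ch_c^2\sim\sum_{j\le n}j^2$. After the cancellation, the bounds above
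  give, for $M\ge2$,
  \[ \frac{\sum_kb_k^2}{\sum_ka_k^2}\le\frac{ML}{(L+(M-1)/2)^2}
     \le\frac{M}{2(M-1)}, \]
  and the right side tends to $\frac12$. So the near equality of the two sums
  is caused by a single row or column.
\end{Remark}

\section{Irwin--Hall limits for $\maj$ on $\SYT(\protect\underline{\lambda})$}\label{sec:IH}

When the aft is fixed, so is the number of factors in Lemma~\ref{lem:cancel},
and we can pass to the limit in each factor.

\begin{Theorem}\label{thm:IH}
  Along any sequence of block diagonal shapes with $M\ge1$ fixed and
  $n\to\infty$, we have $\cX_{\ula}^*\Rightarrow\cIH_M^*$.
\end{Theorem}

\begin{proof}
  By Lemma~\ref{lem:cancel}, the numbers $n-a_k$ are nonnegative with sum at
  most $M(M+1)/2$, and $b_k\le M$. Hence $a_k/n\to1$ and $b_k/n\to0$ for each
  $k$, and $\sigma/n\to\sqrt{M/12}$ by \eqref{eq:var}. For fixed $t$, formula
  \eqref{eq:cf} applies once $n$ is large, and it gives
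  $\phi_{\cX_{\ula}^*}(t)\to S(t\sqrt{12/M})^M$. Now apply Example~\ref{ex:cf}
  and Theorem~\ref{thm:levy}.
\end{proof}

The classification follows by passing to subsequences, as in \cite{BKS20}.
Theorems~\ref{thm:an} and~\ref{thm:all} are the one-block case of the next
statement.

\begin{Theorem}\label{thm:all_diag}
  For $N\ge1$, let $\ula^{(N)}$ be a block diagonal shape with $n_N$ cells and
  aft $M_N$, and put $\cX_N=\cX_{\ula^{(N)}}$. Then $(\cX_N^*)$ has a limit in
  distribution exactly in the following cases:
  \begin{enumerate}[(i)]
    \item $M_N\to\infty$, where the limit is $\cN$;
    \item $n_N\to\infty$ and $M_N\to M<\infty$, where the limit is $\cIH_M^*$;
    \item the law of $\cX_N^*$ is the same for all large $N$, where the limit
      has finite support.
  \end{enumerate}
  In particular, $(\cX_N)$ is asymptotically normal if and only if
  $M_N\to\infty$.
\end{Theorem}

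\begin{proof}
  Convergence in case (i) is Theorem~\ref{thm:normal}, and in case (ii) with
  $M\ge1$ it is Theorem~\ref{thm:IH}. A shape of aft $0$ has only one standard
  tableau, so in case (ii) with $M=0$ we eventually have
  $\cX_N^*=0=\cIH_0^*$. Case (iii) is clear.

  Conversely, suppose $\cX_N^*\Rightarrow\cY$. There are finitely many shapes
  of each size, and $\cX_N^*=0$ whenever $M_N=0$. So every subsequence has a
  further subsequence of one of three types:
  \begin{enumerate}[(a)]
    \item $M_N\to\infty$;
    \item $M_N$ equals a constant $M\ge1$ and $n_N\to\infty$;
    \item the law of $\cX_N^*$ is constant, and hence is the law of $\cY$.
  \end{enumerate}
  By the first paragraph, the support of $\cY$ is then $\bR$, the interval
  $[-\sqrt{3M},\sqrt{3M}]$, or a finite set, respectively. Thus only one type
  occurs, and in type (b) only one value of $M$.

  If the type is (a), then $(M_N)$ has no bounded subsequence, which is (i).
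  If it is (b), then no subsequence has $n_N$ bounded or has $M_N\ne M$
  throughout, which is (ii). If it is (c), then the law of $\cX_N^*$ differs
  from that of $\cY$ only finitely often, which is (iii). Finally, the limits
  in (ii) and (iii) have bounded support, so the limit is normal only in
  case~(i).
\end{proof}

\section{Future work}\label{sec:future}

The argument does not reach the conjectures of \cite[\S8]{BKS20}, two of which
concern limit laws. The first extends Theorem~\ref{thm:an} to all skew shapes,
where the product formula \eqref{eq:hook} is no longer available. The second
is a local limit theorem. A proof of it by Fourier inversion would need bounds
on $\SYT(\lambda)^{\maj}(q)$ around the whole unit circle, whereas we have
used only an arc of length $O(1/n)$ about $q=1$. It would be interesting to
know whether the shorter product in Lemma~\ref{lem:cancel} helps on the rest
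of the circle.

\end{document}
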